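\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rA}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pos}{[x^{\geq 0}]}

\title{A short proof of rationality for bipartite maps\\ on orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chapuy and Fang proved that the generating function $L_g$ of labelled bipartite maps of genus $g\geq 2$, with all face degrees recorded, is a rational function of explicit ``Greek'' variables, with prescribed denominator and degrees. We give a short self-contained proof, which yields a sharper degree bound and also covers genus one and rooted maps. Rooted maps are counted by a formal version of the moment method of Ambj{\o}rn, Kristjansen and Makeenko. The constant term of the Tutte equation then shows that the coefficients so obtained form the gradient of $L_g$. Since they are homogeneous, Euler's identity gives $L_g$ without any integration.
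\end{abstract}

\section{Introduction}

A \emph{map} is a cellular embedding of a connected graph in a closed oriented surface. Tutte~\cite{Tutte} found that rooted planar maps have an algebraic generating function, and Bender and Canfield~\cite{BC} showed that in every higher genus the generating function is rational in the same algebraic parameter. Rationality statements involving infinitely many variables came later, for classical Hurwitz numbers~\cite{GJV} and monotone ones~\cite{GGPN}. Chapuy and Fang~\cite{CF} (see also~\cite{Fang}) obtained the statement of this kind for \emph{bipartite} maps counted by the degrees of all their faces.

Their proof has two parts. For rooted maps, they bound the face degrees, locate the roots of a kernel with a Newton polygon, derive a residue formula, and expand the kernel at two critical points by counting lattice paths. To remove the root, they write $L_g$ as an integral. The logarithms that this integral might produce are then excluded by a dissymmetry argument, together with an algebraicity theorem proved bijectively in~\cite{Chapuy}.

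Physicists know the same problem as the \emph{complex matrix model}, and the earlier work closest to ours is that of Ambj{\o}rn, Kristjansen and Makeenko~\cite{AKM}. They observed that the linearized loop equation is triangular on a basis of half-integer powers, with entries given by contour integrals called \emph{moments}. By a case analysis they deduced the form of the rooted series; they did not treat the unrooted one. A general formula for removing the root was given by Chekhov and Eynard~\cite{CE}, and by Chekhov~\cite{Chekhov} in the presence of hard walls, through a diagrammatic expansion in iterated residues. It is now part of the topological recursion~\cite{EO}. For this point of view on bipartite maps and their generalizations, see~\cite{AC,KZ,BCCG}.

The purpose of this paper is to prove the theorem of Chapuy and Fang using only root-edge deletion and formal power series. The triangularity idea belongs to~\cite{AKM}. We derive it from a one-line commutation rule, and we replace the case analysis by a single weight. The main simplification is in the unrooting step. There, the constant term of the Tutte equation identifies the rooted series with a closed homogeneous $1$-form in the moments, and it is classical that such a form has an explicit primitive. The resulting identity~\eqref{eq:euler} is the counterpart, in our variables, of the formula of~\cite{CE,Chekhov,EO}, and its proof takes a few lines. We need no bound on face degrees, no roots of the kernel, no residues or diagrams, and no algebraicity result. No statement from the papers above is used in our proofs.

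Section~\ref{sec:main} contains the definitions and the theorems. In Section~\ref{sec:Tutte} we treat rooted maps, admitting three short computations that are carried out in Sections~\ref{sec:Gamma} and~\ref{sec:K}. We remove the root in Section~\ref{sec:unrooting}, and end with some comments in Section~\ref{sec:comments}.

\section{Bipartite maps and the main results}\label{sec:main}

\subsection{Maps and generating functions}

A map is \emph{bipartite} if its vertices are properly coloured black and white. A face of degree $2k$ has \emph{half-degree} $k$, and has $k$ corners of each colour. A bipartite map with $n$ edges is \emph{labelled} if its edges are numbered from $1$ to $n$. It is \emph{rooted} if a white corner is marked; this corner determines a \emph{root face} and a \emph{root edge}.

Let $L_g$ be the generating function of labelled bipartite maps of genus $g$, where a map with $n\geq1$ edges has weight $t^n/n!$ and each face of half-degree $k$ has weight $p_k$. Let $F_g$ be the generating function of rooted ones, with a weight $t$ per edge, $x^k$ for a root face of half-degree $k$, and $p_k$ for any other face of half-degree $k$. The map with no edge contributes $1$ to $F_0$. Then
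\[
F_g=\mathbf{1}_{g=0}+\Gamma L_g,\qquad\text{where}\quad
\Gamma:=\sum_{k\geq1}kx^k\partial_k,\quad \partial_k:=\frac{\partial}{\partial p_k}.
\]
The \emph{rooting operator} $\Gamma$ is a derivation, and it commutes with each $\partial_k$.

\subsection{The Greek variables and the main results}

Following~\cite{CF}, define the series $z$ and $u$ by
\begin{equation}\label{eq:z}
z=t\Big(1+\sum_{k\geq1}q_k\Big)\quad\text{with}\quad q_k:=\binom{2k-1}{k}p_kz^k,
\qquad\qquad u=x(1+uz)^2 .
\end{equation}
The \emph{Greek variables} are, for $i\geq1$,
\begin{align*}
\eta&=\sum_{k\geq1}(k-1)q_k, & \eta_i&=\sum_{k\geq1}(k-1)k^iq_k,\\
\zeta&=\sum_{k\geq1}\frac{k-1}{2k-1}q_k, &
\zeta_i&=\sum_{k\geq1}\frac{(-2)^{i+1}k(k-1)\cdots(k-i)}{(2k-1)(2k-3)\cdots(2k-2i-1)}q_k .
\end{align*}
For a partition $\alpha$, of size $|\alpha|$ and length $\ell(\alpha)$, we write $\eta_\alpha=\prod_i\eta_{\alpha_i}$ and $\zeta_\alpha=\prod_i\zeta_{\alpha_i}$.

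\begin{thm}[Unrooted case, $g\geq2$]\label{thm:unrooted}
For $g\geq2$ there are rational numbers $\kappa_g$ and $c^{\alpha,\beta}_{a,b}$ such that
\[
L_g=\kappa_g+\sum_{\alpha,\beta,a,b}c^{\alpha,\beta}_{a,b}\frac{\eta_\alpha\zeta_\beta}{(1-\eta)^a(1+\zeta)^b}.
\]
The sum is finite, and runs over partitions $\alpha,\beta$ and integers $a\geq\ell(\alpha)$, $b\geq\ell(\beta)$ with
\[
|\alpha|+3|\beta|\leq3(g-1)\qquad\text{and}\qquad a+b=\ell(\alpha)+\ell(\beta)+2g-2 .
\]
\end{thm}

\begin{thm}[Unrooted case, $g=1$]\label{thm:genus1}
We have $\displaystyle L_1=\frac1{24}\ln\frac1{1-\eta}+\frac18\ln\frac1{1+\zeta}$.
\end{thm}

Both theorems will be obtained after their rooted analogue.

\begin{thm}[Rooted case]\label{thm:rooted}
For $g\geq1$, the series $F_g$ is a finite $\Q$-linear combination of terms
\[
\frac{\eta_\alpha\zeta_\beta}{(1-\eta)^a(1+\zeta)^b}\cdot\frac1{(1-\varepsilon uz)^c},
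\qquad \varepsilon=\pm1,\quad 1\leq c\leq 6g-1,
\]
with $a,b\geq0$ and $a+b=\ell(\alpha)+\ell(\beta)+2g-1$. Writing $c'=\lceil\frac{1+c}2\rceil$, these terms satisfy
\[
c'+|\alpha|+3|\beta|\leq3g\quad\text{if }\varepsilon=1,\qquad\qquad
c'+\tfrac13|\alpha|+|\beta|\leq g\quad\text{if }\varepsilon=-1 .
\]
\end{thm}

\noindent{\bf Comparison with the statements of~\cite{CF}} (we refer to the arXiv version).
\begin{itemize}
\item Theorem~\ref{thm:unrooted} is the main result \cite[Thm.~2.1]{CF}, which has the weaker conditions $|\alpha|+|\beta|\leq3(g-1)$ and $a,b\geq0$. The constant $\kappa_g$ is determined by $L_g|_{t=0}=0$. It is left out of the statement in~\cite{CF}, but it appears in the genus~$2$ example given there, and it cannot be omitted (Section~\ref{sec:comments}).
\item Theorems~\ref{thm:genus1} and~\ref{thm:rooted} correspond to \cite[Thms.~2.2 and 2.3]{CF}. For $\varepsilon=1$ our bound is sharper. For $\varepsilon=-1$ the bound is printed there with $|\alpha|$ in place of $\frac13|\alpha|$, and that form fails in genus~$3$ (Section~\ref{sec:comments}).
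\end{itemize}

\subsection{Notation for series}

{\bf From now on we set $t=1$.} The half-degrees of the faces add up to the number of edges, so $t$ is recovered by substituting $t^kp_k$ for $p_k$ and $tx$ for $x$. By~\eqref{eq:z}, the same substitution restores $t$ in $q_k$ and in $uz$.

Let $\rA=\Q[[p_1,p_2,\dots]]$. All computations take place in $\Q((x))[[p_1,p_2,\dots]]$, which contains $\rA[[x]]$. On this ring, $[x^0]$ extracts the constant term in $x$, and $\pos$ keeps the nonnegative powers of $x$. Both maps are $\rA$-linear and commute with the $\partial_k$. We put
\[
y=xz,\qquad s=\sqrt{1-4y},\qquad r=\frac1{1-4y},\qquad e_j=\frac ys\,r^j\quad(j\in\Z).
\]
The $e_j$ are linearly independent over $\rA$, because the powers of $1-4xz$ are. With $D=y\frac{d}{dy}$, the relation $4yr=r-1$ gives
\begin{equation}\label{eq:rules}
D\frac1s=2e_1,\qquad
De_j=\big(j+\tfrac12\big)e_{j+1}-\big(j-\tfrac12\big)e_j,\qquad
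16\,e_ie_j=r^{i+j-1}(r-1)^2 .
\end{equation}

\section{The Tutte equation and the rooted case}\label{sec:Tutte}

\subsection{The Tutte equation}

Let $V=x^{-1}-\sum_{k\geq1}p_kx^{-k}$. The following equation is classical, see e.g.~\cite{KZ,CF}.

\begin{prop}[Tutte equation]
For $g\geq0$, with $F_{-1}=0$,
\begin{equation}\label{eq:Tutte}
\pos\,VF_g=\Gamma F_{g-1}+\sum_{h=0}^gF_hF_{g-h}.
\end{equation}
\end{prop}
\begin{proof}
Take a map counted by $F_g-\mathbf 1_{g=0}$, with root face of half-degree $m$, and delete its root edge.

If this edge separates the root face from another face, of half-degree $k$, the two merge into a face of half-degree $n=m+k-1$. Conversely, for each $k\leq n$ there is one way to redraw the edge from the root corner. This case contributes $x\sum_kp_k\pos x^{-k}F_g$.

Otherwise the root face splits into two faces, whose half-degrees add up to $m-1$. The ends of the edge mark a white corner in the first and a black corner in the second, and these marks allow us to put the edge back. We move the black mark to the next white corner of its face, if that face is not empty. If the map stays connected, its genus drops by one, and the contribution is $x\Gamma F_{g-1}$. If not, we get an ordered pair of rooted maps, possibly without edges, and the contribution is $x\sum_hF_hF_{g-h}$.

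Adding the three contributions and dividing by $x$ gives~\eqref{eq:Tutte}.
\end{proof}

We define two $\rA$-linear maps on $\rA[[x]]$:
\[
\langle f\rangle:=[x^0]\,Vf,\qquad\qquad Kf:=\pos\,Vf-2F_0f .
\]
For $g\geq1$ the series $F_g$ is divisible by $x$. Equation~\eqref{eq:Tutte} and its constant term in $x$ then read
\begin{align}
KF_g&=H_g,\qquad\text{where } H_g:=\Gamma F_{g-1}+\sum_{h=1}^{g-1}F_hF_{g-h},\label{eq:linear}\\
\langle F_g\rangle&=0.\label{eq:constant}
\end{align}

\begin{lemma}[Uniqueness]\label{lemma:unique}
If $f\in x\rA[[x]]$ and $B\in\rA[[x]]$ satisfy $\pos Vf=Bf$, then $f=0$. In particular $K$ is injective on $x\rA[[x]]$.
\end{lemma}
\begin{proof}
The equation says that $f=xBf+x\sum_kp_k\pos x^{-k}f$. Give $x$ degree $1$ and $p_k$ degree $k$. If $f\neq0$, every monomial on the right has degree larger than the least degree occurring in $f$, a contradiction.
\end{proof}

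\subsection{The moments}

The \emph{moments} are the elements $M_j:=\langle e_j\rangle$ of $\rA$, for $j\in\Z$. We need three facts about them. The first two are proved in Section~\ref{sec:Gamma}, and the third in Section~\ref{sec:K}.

\begin{prop}[Moments and Greek variables]\label{prop:Greek}
We have $M_1=1-\eta$ and $M_0=1+\zeta$. For $i\geq1$, the series $M_1,\dots,M_{i+1}$ have the same $\Q$-span as $1-\eta,\eta_1,\dots,\eta_i$, and $M_0,\dots,M_{-i}$ have the same $\Q$-span as $1+\zeta,\zeta_1,\dots,\zeta_i$.
\end{prop}

In particular $M_0$ and $M_1$ are invertible in $\rA$. We let $M_{[j]}$ stand for $M_1$ if $j\geq1$ and for $M_0$ if $j\leq0$, and we set
\[
m_j:=\frac{M_j}{M_{[j]}},\qquad \bar e_j:=\frac{e_j}{M_{[j]}},\qquad f_j:=e_j-\frac{M_j}{M_1}e_1 .
\]
Note that $m_0=m_1=1$ and $f_1=0$.

\begin{prop}[Action of $\Gamma$]\label{prop:Gamma}
We have $\Gamma z=z\,\bar e_1$, so that $\Gamma f=\bar e_1Df$ for $f\in\Q[[y]]$. Moreover
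\begin{equation}\label{eq:GammaM}
\Gamma M_j=\big(j-\tfrac12\big)f_j-\big(j+\tfrac12\big)f_{j+1}.
\end{equation}
\end{prop}

\begin{prop}[Action of $K$]\label{prop:K}
The operator $K$ is triangular:
\begin{equation}\label{eq:K}
K\bar e_j=
\begin{cases}
r^j+\sum_{i=1}^{j-1}(m_{i+1}-m_i)\,r^{j-i}&\text{if }j\geq1,\\[3pt]
r^j+\sum_{i=1}^{-j}(m_{-i}-m_{1-i})\,r^{j+i}&\text{if }j\leq0.
\end{cases}
\end{equation}
Moreover $H_1=\Gamma F_0=(r-1)^2/16$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:rooted}}

The induction is now visible. If $F_1,\dots,F_{g-1}$ are combinations of the $e_j$, then $H_g$ is a Laurent polynomial in $r$, and~\eqref{eq:K} expresses $F_g$ as a combination of the $e_j$. To follow the degrees, we give $m_j$ the \emph{weight} $w_j$, and we give both $\bar e_j$ and $r^j$ the weight $\omega_j$, where
\[
w_j:=\max(j-1,-3j),\qquad\qquad \omega_j:=\max(j-2,-3j).
\]
In both cases the maximum is the first term for $j\geq1$, and the second for $j\leq0$.

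Let $\cP(n,d)$ be the $\Q$-span of the products of exactly $n$ factors from $\{1/M_0,1/M_1\}$ and of any number of factors $m_j$ of total weight at most $d$. This space is zero if $d<0$. By Proposition~\ref{prop:Greek}, its elements are $\Q$-linear combinations of the monomials
\begin{equation}\label{eq:monomials}
\frac{\eta_\alpha\zeta_\beta}{(1-\eta)^a(1+\zeta)^b},\qquad
a\geq\ell(\alpha),\quad b\geq\ell(\beta),\quad a+b=\ell(\alpha)+\ell(\beta)+n,\quad|\alpha|+3|\beta|\leq d .
\end{equation}
We also define the finite sums
\[
\cE(n,d):=\sum_{j\in\Z}\cP(n,d-\omega_j)\,\bar e_j,\qquad\qquad
\cR(n,d):=\sum_{j\in\Z}\cP(n,d-\omega_j)\,r^j .
\]
In each of the three families, multiplication by an element of $\cP(n',d')$ adds $(n',d')$ to the parameters.

\begin{lemma}\label{lemma:weights}
The following inclusions hold:
\begin{align*}
&\text{\rm(i)}\ \ \Gamma\,\cP(n,d)\subset\cE(n,d), &
&\text{\rm(ii)}\ \ \cE(n,d)\,\cE(n',d')\subset\cR(n+n'+2,\,d+d'+3),\\
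&\text{\rm(iii)}\ \ \Gamma\,\cE(n,d)\subset\cR(n+2,d+3), &
&\text{\rm(iv)}\ \ \cR(n,d)\subset K\,\cE(n,d).
\end{align*}
\end{lemma}
\begin{proof}
(i) Since $w_l+\omega_1=w_l-1\leq\omega_l$, we have $f_l/M_{[l]}=\bar e_l-m_l\bar e_1\in\cE(0,\omega_l)$. The indices contributing to~\eqref{eq:GammaM} are the $l\in\{j,j+1\}$ other than $1$, and they satisfy $M_{[l]}=M_{[j]}$ and $\omega_l\leq w_j$. Hence $(\Gamma M_j)/M_{[j]}\in\cE(0,w_j)$. In particular $\Gamma\ln M_0$ and $\Gamma\ln M_1$ lie in $\cE(0,0)$. Therefore
\[
\Gamma\frac1{M_{[j]}}=-\frac{\Gamma\ln M_{[j]}}{M_{[j]}}\in\cE(1,0),\qquad
\Gamma m_j=\frac{\Gamma M_j}{M_{[j]}}-m_j\,\Gamma\ln M_{[j]}\in\cE(0,w_j),
\]
and the Leibniz rule concludes.

(ii) By~\eqref{eq:rules}, $e_ie_j$ is a $\Q$-linear combination of the $r^l$ with $|l-i-j|\leq1$. For these, $l-2\leq(i-2)+(j-2)+3$ and $-3l\leq-3i-3j+3$. Thus $\bar e_i\bar e_j\in\cR(2,\omega_i+\omega_j+3)$.

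(iii) By (i), (ii) and the Leibniz rule, it is enough to show that
\[
\Gamma\bar e_j=\frac{e_1De_j}{M_1M_{[j]}}-\bar e_j\,\Gamma\ln M_{[j]}
\]
lies in $\cR(2,\omega_j+3)$. The second term does, by (ii). So does the first: by~\eqref{eq:rules}, $e_1De_j$ is a $\Q$-linear combination of the $r^l$ with $j\leq l\leq j+3$, and these have $\omega_l\leq\omega_j+3$.

(iv) Since $K$ is $\rA$-linear, it is enough to show that $r^j\in K\cE(0,\omega_j)$. This follows from~\eqref{eq:K} by induction on $|j|$. Indeed, in the first line $m_{i+1}-m_i\in\cP(0,i)$ and $\omega_{j-i}=\omega_j-i$, while in the second $m_{-i}-m_{1-i}\in\cP(0,3i)$ and $\omega_{j+i}=\omega_j-3i$.
\end{proof}

\begin{prop}[Structure of $F_g$]\label{prop:Fg}
For $g\geq1$ we have $F_g\in\cE(2g-2,3g-3)$. In other words,
\begin{equation}\label{eq:Fg}
F_g=\sum_{j}A_je_j\qquad\text{with}\qquad M_{[j]}A_j\in\cP(2g-2,\,3g-3-\omega_j).
\end{equation}
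\end{prop}
\begin{proof}
We first check that $H_g\in\cR(2g-2,3g-3)$. For $g=1$ this holds because $H_1=(r-1)^2/16$ and $\omega_0,\omega_1,\omega_2\leq0$. For $g\geq2$ it follows by induction from (ii) and (iii). By (iv), $H_g=Kf$ for some $f\in\cE(2g-2,3g-3)$. Both $f$ and $F_g$ are divisible by $x$, so $F_g=f$ by~\eqref{eq:linear} and Lemma~\ref{lemma:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Each $A_j$ is a combination of the monomials~\eqref{eq:monomials} with $n=2g-1$ and $d=3g-3-\omega_j$. From~\eqref{eq:z} we get $s=\frac{1-uz}{1+uz}$. Hence $4e_j=s^{-2j-1}-s^{1-2j}$ is a rational function of $uz$ that vanishes at infinity. Its partial fraction expansion involves only $(1-uz)^{-c}$ with $1\leq c\leq2j+1$, and $(1+uz)^{-c}$ with $1\leq c\leq1-2j$. In the first case $c'\leq j+1\leq\omega_j+3$, and in the second $3c'\leq3-3j\leq\omega_j+3$. Adding $|\alpha|+3|\beta|\leq d$ gives the two bounds, each of which implies $c\leq6g-1$.
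\end{proof}

\section{The Greek variables and the operator $\Gamma$}\label{sec:Gamma}

For $f=\sum_{k\geq0}c_ky^k\in\Q[[y]]$, the definition of $V$ gives
\begin{equation}\label{eq:bracket}
\langle f\rangle=c_1z-\sum_{k\geq1}c_kp_kz^k .
\end{equation}
If we write $c_k=\phi(k)\binom{2k-1}k$ for $k\geq1$ and use $z=1+\sum_kq_k$, this becomes
\begin{equation}\label{eq:phi}
\langle f\rangle=\phi(1)+\sum_{k\geq1}\big(\phi(1)-\phi(k)\big)q_k .
\end{equation}
For example $1/s=\sum_k\binom{2k}ky^k$ has $\phi=2$, so that
\begin{equation}\label{eq:two}
\langle1/s\rangle=2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:Greek}]
For $i\geq0$, the series $D^ie_1=\frac12D^{i+1}(1/s)$ has $\phi(k)=k^{i+1}$. Hence~\eqref{eq:phi} gives
\[
\langle D^ie_1\rangle=1-\eta-\eta_1-\dots-\eta_i .
\]
By~\eqref{eq:rules}, $e_1,De_1,\dots,D^ie_1$ have the same span as $e_1,\dots,e_{i+1}$. This settles the positive indices.

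The coefficient of $y^k$ in $y^ie_0$ is $\binom{2k-2i-2}{k-i-1}$ for $k>i$, and $0$ otherwise. Iterating $\binom{2k-2}{k-1}=\frac k{2(2k-1)}\binom{2k}k$, we see that $y^ie_0$ has
\[
\phi(k)=\frac{2^{-i}\,k(k-1)\cdots(k-i)}{(2k-1)(2k-3)\cdots(2k-2i-1)} .
\]
Hence~\eqref{eq:phi} gives $\langle e_0\rangle=1+\zeta$, and $\langle(-4y)^ie_0\rangle=\zeta_i/2$ for $i\geq1$. Since $e_{-i}=(1-4y)^ie_0$, this settles the other indices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gamma}]
As in \cite[Sec.~4]{CF}, we use the chain rule. Applied to~\eqref{eq:bracket}, it gives
\[
\Gamma\langle f\rangle=\frac{\Gamma z}z\,\langle Df\rangle-Df\qquad\text{for }f\in\Q[[y]].
\]
For $f=1/s$ the left side vanishes by~\eqref{eq:two}, and $Df=2e_1$. Thus $\Gamma z/z=e_1/M_1$. Taking now $f=e_j$ and using~\eqref{eq:rules}, we obtain~\eqref{eq:GammaM}.
\end{proof}

\section{Planar maps and the operator $K$}\label{sec:K}

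The planar series is well known~\cite{AKM,BC:planar}. We verify it in the form that we need.

\begin{lemma}\label{lemma:F0}
We have $F_0=\frac s2\,\pos(V/s)$. Equivalently, $K(1/s)=0$.
\end{lemma}
\begin{proof}
Call the right side $\Phi$. By~\eqref{eq:two}, $\Phi=1$ at $x=0$. We have $V-2\Phi=sW$, where $W$ is the part of $V/s$ with negative powers of $x$. Squaring gives
\[
4(V\Phi-\Phi^2)=V^2-(1-4xz)W^2,
\]
which contains only negative powers of $x$. So $\pos V\Phi=\Phi^2$, which is~\eqref{eq:Tutte} for $g=0$. We conclude by Lemma~\ref{lemma:unique}, with $f=F_0-\Phi$ and $B=F_0+\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Every series $h$ satisfies $\pos(yh)=y\,\pos h+[x^0](yh)$. Taking $h=Vf$, we get the commutation rule
\[
K(yf)=y\,Kf+\langle yf\rangle .
\]
For $f=1/s$ it gives $Ke_0=M_0$. For $f=4e_j$, as $4ye_j=e_j-e_{j-1}$, it gives
\[
r^{-1}Ke_j=Ke_{j-1}+M_j-M_{j-1}.
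\]
In particular $Ke_1=M_1r$. Running this recurrence upwards from $Ke_1$ and downwards from $Ke_0$ yields~\eqref{eq:K}.

Next we differentiate Lemma~\ref{lemma:F0}, in which $p_k$ occurs through $z$ and through $V$. Using $D(1/s)=2e_1$ and $Ds=-2s^2e_1$, we find
\[
\partial_kF_0=\frac{\partial_kz}z\,s\,\Big(\pos Ve_1-2F_0e_1\Big)-\frac s2\,\pos\frac1{x^ks}.
\]
The expression in parentheses is $Ke_1=M_1r$. The operator $\sum_kkx^k\pos x^{-k}$ multiplies $y^n$ by $1+\dots+n$, so it acts as $\frac12(D+1)D$. Since $\Gamma z/z=e_1/M_1$, we obtain
\[
\Gamma F_0=s\,e_2-\frac s2(D+1)e_1=\frac s4(e_2-e_1)=(yr)^2=\frac{(r-1)^2}{16}.\qedhere
\]
\end{proof}

\section{Unrooting, and proof of Theorems~\ref{thm:unrooted} and~\ref{thm:genus1}}\label{sec:unrooting}

\subsection{The rooted series as a gradient}

For $j\neq1$, define
\[
N_j:=-\frac2{2j-1}(M_1+\dots+M_{j-1})\quad(j\geq2),\qquad
N_j:=\frac2{2j-1}(M_j+\dots+M_0)\quad(j\leq0).
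\]
Conversely each moment is a linear form in the $N_j$, with $M_0=-\frac12N_0$ and $M_1=-\frac32N_2$. The relations~\eqref{eq:GammaM} telescope and $f_1=0$, so we have
\begin{equation}\label{eq:N}
\Gamma N_j=f_j,\qquad\text{and by definition}\qquad N_j/M_{[j]}\in\cP(0,\omega_j).
\end{equation}

\begin{prop}\label{prop:gradient}
For $g\geq1$, the coefficients $A_j$ of~\eqref{eq:Fg} satisfy
\[
\Gamma L_g=\sum_{j\neq1}A_j\,\Gamma N_j,\qquad\text{that is,}\qquad
\partial_kL_g=\sum_{j\neq1}A_j\,\partial_kN_j\quad\text{for all }k\geq1 .
\]
\end{prop}
\begin{proof}
By~\eqref{eq:constant}, $\sum_jA_jM_j=\langle F_g\rangle=0$. Hence $\Gamma L_g=\sum_jA_je_j=\sum_jA_jf_j$, and we use~\eqref{eq:N}.
\end{proof}

\subsection{Euler's identity and the end of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:unrooted}]
In this proof $i$ and $j$ range over $\Z\setminus\{1\}$, and all sums are finite. By~\eqref{eq:Fg}, each $A_i$ can be written as a polynomial in the $N_j$, $N_0^{-1}$ and $N_2^{-1}$ that is homogeneous of degree $1-2g$ in the $N_j$. We fix such expressions, taking the zero expression when $A_i=0$.

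Apply $\partial_k$ to the first identity of Proposition~\ref{prop:gradient}, apply $\Gamma$ to the second, and subtract. The second-order terms cancel, and there remains
\[
\sum_j(\partial_kA_j)\,\Gamma N_j=\sum_i(\Gamma A_i)\,\partial_kN_i
=\sum_j\Big(\sum_i\frac{\partial A_i}{\partial N_j}\,\partial_kN_i\Big)\Gamma N_j .
\]
The series $\Gamma N_j=f_j$ are linearly independent over $\rA$, since the $e_l$, $l\in\Z$, are. So $\partial_kA_j=\sum_i\frac{\partial A_i}{\partial N_j}\partial_kN_i$. We multiply by $N_j$, sum over $j$, and use Euler's identity $\sum_jN_j\frac{\partial A_i}{\partial N_j}=(1-2g)A_i$:
\[
\sum_jN_j\,\partial_kA_j=(1-2g)\sum_iA_i\,\partial_kN_i=(1-2g)\,\partial_kL_g .
\]
Adding $\sum_jA_j\partial_kN_j=\partial_kL_g$, we get $\partial_k\sum_jA_jN_j=(2-2g)\,\partial_kL_g$ for every $k$. As $g\geq2$, there is a constant $\kappa_g\in\Q$ such that
\begin{equation}\label{eq:euler}
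L_g=\kappa_g+\frac1{2-2g}\sum_{j\neq1}A_jN_j .
\end{equation}
By~\eqref{eq:Fg} and~\eqref{eq:N}, each product $A_jN_j$ lies in $\cP(2g-2,3g-3)$. In view of~\eqref{eq:monomials}, this is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus1}]
Solving $KF_1=(r^2-2r+1)/16$ with~\eqref{eq:K} gives
\begin{equation}\label{eq:F1}
16F_1=\bar e_2-(1+m_2)\,\bar e_1+\bar e_0 .
\end{equation}
By Proposition~\ref{prop:gradient},
\[
\partial_kL_1=\frac{\partial_kN_2}{16M_1}+\frac{\partial_kN_0}{16M_0}
=-\frac1{24}\,\partial_k\ln M_1-\frac18\,\partial_k\ln M_0 .
\]
It remains to note that $L_1$, $\ln M_1$ and $\ln M_0$ vanish when all the $p_k$ are zero.
\end{proof}

\section{Final comments}\label{sec:comments}

We justify here the two corrections announced in Section~\ref{sec:main}. They play no role in the proofs above.

First, the expansions in Theorems~\ref{thm:unrooted} and~\ref{thm:rooted} are unique, because the $N_j$, and therefore the moments and the Greek variables, are algebraically independent. Indeed, apply $\Gamma$ to a nontrivial polynomial relation $P=0$ of least degree between the $N_j$. By the linear independence of the $f_j$, $j\neq1$, every $\partial P/\partial N_j$ is again a relation, which is a contradiction.

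Second, the constant $\kappa_g$ is needed. When all the $p_k$ vanish, all the moments equal $1$. From~\eqref{eq:F1} and Proposition~\ref{prop:Gamma}, the value of $H_2$ at this point is $(r-1)^4(105r^2+14r+9)/(4096\,r)$. There we thus have
\begin{align*}
4096\,(A_5,A_4,A_3,A_2,A_0,A_{-1})&=(105,-406,583,-372,-22,9),\\
-(N_5,N_4,N_3,N_2,N_0,N_{-1})&=\big(\tfrac89,\tfrac67,\tfrac45,\tfrac23,2,\tfrac43\big).
\end{align*}
So $\sum_jA_jN_j=\frac1{60}$, and~\eqref{eq:euler} gives $\kappa_2=\frac1{120}$. This agrees with the genus~$2$ example of~\cite{CF}.

Finally, the bound $c'+|\alpha|+|\beta|\leq g$ at the pole $uz=-1$ fails for $g=3$. To see this, we follow the moment $M_5$. The series $H_2$ involves only $M_0,\dots,M_3$, and its leading term in $r$ is $\frac{105}{4096}M_1^{-2}r^5$. By~\eqref{eq:K}, $M_5$ enters $F_2$ only through the term $-\frac{105}{4096}M_5M_1^{-4}e_1$, and $M_4$ only through the coefficients of $e_1$ and $e_2$; no higher moment occurs. Hence in $\Gamma F_2$, the moment $M_5$ only multiplies products $e_ie_j$ with $i,j\geq1$, and these contain only positive powers of $r$. It therefore reaches the nonpositive powers of $r$ in $H_3$ only through the product $e_0e_1$ in $2F_1F_2$. It follows that the only term of $F_3$ containing $M_5$ and some $e_j$ with $j\leq0$ is
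\[
-\frac{105}{2^{19}}\,\frac{M_5}{M_1^4M_0^2}\;e_0 .
\]
The coefficient of $(1+uz)^{-1}$ in $F_3$ thus has a term with $|\alpha|\geq4$, whereas that bound would force $|\alpha|\leq2$. The corresponding term can also be seen in the coefficient $D_3^{(1)}$ listed in \cite[Sec.~6]{AKM}.

\end{document}
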